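\documentclass[pre,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exponentially accurate effective potentials for periodically driven systems with friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical particle on a line is subject to linear friction and to an analytic potential that oscillates with a high frequency $\omega$. It is proved that, in suitable coordinates, the slow motion obeys Newton's equation with the original mass, the original friction and a static potential, up to a remainder that is exponentially small in $\omega$. Thus all velocity-dependent terms of the high-frequency expansion can be removed. The potential is calculated to the order $\omega^{-4}$. If its critical points are nondegenerate, this equation reproduces the driven trajectories in a bounded region for all times, with an exponentially small error, except for initial conditions in a set of exponentially small area. The basins of attraction are obtained with the same accuracy, even when the friction is itself exponentially small. The exponential form of the remainder is optimal, and the reduction fails in two dimensions.
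\end{abstract}

\pacs{45.05.+x,45.50.-j}

\maketitle

The motion of a particle in a static potential with friction is easy to picture: the particle loses energy and settles in a well. When the potential depends on time this picture is usually lost. It returns, approximately, if the time dependence is periodic and fast. The present work concerns how accurately, and for how long, it then holds.

The general tool for such problems is averaging~\cite{svm}. For analytic systems, Neishtadt showed that the fast time can be eliminated up to an exponentially small remainder~\cite{neishtadt84}. The averaged equation need not resemble the original one, and the approximation of trajectories is in general limited in time. The theorems of Eckhaus and Sanchez-Palencia extend it to all times inside the basin of a stable equilibrium (Chap.~5 of~\cite{svm}), but their constants deteriorate near the boundary of the basin and at weak damping. For weakly damped orbits that cross a separatrix, the choice of the final well is usually described by probabilities~\cite{neishtadt17}.

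For a rapidly driven particle, the leading order of averaging is Kapitza's effective potential~\cite{kapitza,LL}. Without friction, Rahav, Gilary and Fishman found an effective Hamiltonian to the order $\omega^{-4}$, where a position-dependent mass appears~\cite{rgf03}. Besharat and Penin have reached the order $\omega^{-6}$, where the Lagrangian also contains the fourth power of the velocity~\cite{besharat}. With friction, Rahav, Geva and Fishman derived the slow equation to the order $\omega^{-3}$~\cite{rgf05}. They remarked that the higher corrections do not appear to come from a potential, and they found numerically that the slow equation predicts the basins of attraction. A Floquet--Magnus expansion for dissipative classical systems was developed in~\cite{higashikawa}.

In this article two results are proved for one dimension. Theorem~1 states that a potential alone accounts for all orders of the expansion, with an exponentially small remainder. Theorem~2 states that the resulting equation is exponentially accurate for all times, and therefore gives the basins of attraction. Its constants are uniform down to exponentially weak friction, where the basins wind around each other exponentially many times.

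Several of the ideas used are known. The first half of the proof of Theorem~1 is Neishtadt's iteration. Formal removal of velocity-dependent terms is familiar from the normal form at a nilpotent equilibrium~\cite{takens} and from field redefinitions in effective Lagrangians~\cite{grosse}. Nascimento proved that an analytic center is locally conjugate to a potential system~\cite{nascimento}, and Treschev studied the local canonical maps that change only the potential~\cite{treschev}. These two results are frictionless and concern the vicinity of one equilibrium. The reduction below includes friction and covers any bounded region, with all its wells and barriers.

In units where the mass is 1, the equation of motion is
\begin{equation}\label{newton}
\ddot x+\gamma\dot x=-V_0'(x)-V_1'(x,\omega t).
\end{equation}
Here $V_1$ is continuous, with period $2\pi$ and zero average in $\tau=\omega t$. Primes denote derivatives in the coordinate, and an overline denotes the average over $\tau$. Let $W_j$ be the $j$-fold integral of $V_1$ over $\tau$, each integral being taken with zero average, and let $S=W_1/\omega$. For functions $U(X)$ and $h(X,P)$ write
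\[
N_U=(P,-U'-\gamma P),\qquad J\nabla h=(h_P,-h_X).
\]
In the variables $x$ and $p=\dot x+S'$, Eq.~(\ref{newton}) is the flow of the vector field
\begin{equation}\label{field}
f=N_{V_0}+J\nabla\left(-pS'-\gamma S+\tfrac12S'^2\right).
\end{equation}
Its divergence is $-\gamma$. Its average is $N_{V_{\rm eff}}$, where $V_{\rm eff}=V_0+\frac12\overline{S'^2}$ is Kapitza's potential.

Fix $L,R,M\ge1$ and $0<\rho_0\le1$. Let $\Omega_\rho$ be the set of complex points at distance less than $\rho$ from $[-L,L]$. Assume that $V_0$ and $V_1$ are real for real $x$ and analytic in $\Omega_{2\rho_0}$, and that in this domain
\begin{equation}\label{hyp}
|V_0|\le M,\quad \sigma\equiv\sup|S|\le M,\quad 0\le\gamma\le M .
\end{equation}
The potentials and $\gamma$ may depend on $\omega$. A fixed drive has $\sigma=O(\omega^{-1})$, while the strong drive of the Kapitza pendulum has $\sigma=O(1)$. The letters $C$ and $c$ denote positive constants that depend only on $L,R,M,\rho_0$ and may change from line to line.

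\medskip
\noindent\textbf{Theorem 1.} \emph{For $\omega\ge C$ there are a real analytic potential $U$ and a real analytic, area-preserving change of variables $(x,p)=\Psi(X,P,\tau)$, periodic in $\tau$, that bring Eq.~(\ref{newton}) to the form}
\begin{equation}\label{normal}
(\dot X,\dot P)=N_U(X,P)+\mathcal R(X,P,\omega t).
\end{equation}
\emph{On a fixed complex neighborhood of the rectangle $|X|\le L$, $|P|\le R$,}
\begin{equation}\label{bounds}
\begin{gathered}
|\mathcal R|\le C\sigma e^{-c\omega},\qquad |\Psi-{\rm id}|\le C\sigma/\omega,\\
|U-V_{\rm eff}|\le C\sigma^2/\omega .
\end{gathered}
\end{equation}

Without the remainder, Eq.~(\ref{normal}) is
\begin{equation}\label{slow}
\ddot X+\gamma\dot X=-U'(X).
\end{equation}
This does not contradict the velocity-dependent terms of Refs.~\cite{rgf03,besharat}, because $X$ is not exactly the average of $x$.

The proof uses domains whose width in $P$ shrinks linearly with $|X|$, as in the abstract Cauchy--Kovalevskaya theorem~\cite{nirenberg}. Choose a constant $F\ge1+\sup_{\Omega_{\rho_0}}|V_{\rm eff}'|$ and put $\kappa=4F+2M$. For $0<\rho\le\rho_0$ define
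\begin{align*}
r_\rho(X)&=R+(1+\kappa)\rho+\kappa(L-|X|),\\
D_\rho&=\{(X,P):X\in\Omega_\rho,\ |P|<r_\rho(X)\}.
\end{align*}
These domains are convex, and $r_\rho\ge1$ on $\Omega_\rho$. The polydisc of radius $\delta$ around a point of $D_{\rho-\delta}$ lies in $D_\rho$. Let $\|\cdot\|_\rho$ be the supremum over $D_\rho$, real $\tau$ and vector components.

Let $\varphi^s$ be the flow of a vector field $w$ at frozen $\tau$, and write $\varphi^{s*}g=(D\varphi^s)^{-1}g\circ\varphi^s$. Then $\partial_s\varphi^{s*}g=\varphi^{s*}[w,g]$, where $[w,g]=Dg\,w-Dw\,g$. If $\|w\|_\rho\le\delta/4$, Cauchy's inequality bounds $D\varphi^s$ and its inverse on $D_{\rho-\delta}$ for $0\le s\le1$, and gives
\begin{equation}\label{lie}
\|\varphi^{s*}[w,g]\|_{\rho-\delta}\le C\delta^{-1}\|w\|_\rho\|g\|_\rho .
\end{equation}
The change of variables $\varphi^1$ replaces $f$ by
\begin{equation}\label{change}
f_+=\varphi^{1*}f-\omega\int_0^1\varphi^{s*}\partial_\tau w\,ds .
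\end{equation}
If $w$ is divergence free, $\varphi^1$ preserves area and $f_+$ again has divergence $-\gamma$. All the operations below preserve reality.

The time dependence is removed first. Write $f=\bar f+\tilde f$ and $\varepsilon=\|\tilde f\|_\rho$. The field $\tilde f$ is divergence free, and so is the solution $w$ of $\omega\partial_\tau w=\tilde f$ with zero average. It obeys $\|w\|_\rho\le2\pi\varepsilon/\omega$. Equation~(\ref{change}) becomes
\[
f_+=\bar f+\int_0^1\varphi^{s*}[w,\bar f+s\tilde f]\,ds .
\]
The integral differs from $[w,\bar f]$, whose average vanishes, by
\[
\int_0^1\varphi^{s*}\Big(s[w,\tilde f]+(1-s)[w,[w,\bar f]]\Big)ds .
\]
As long as $\|\bar f\|_\rho,\varepsilon\le C$ and $\omega\delta$ exceeds a large constant, Eq.~(\ref{lie}) therefore yields
\[
\|\tilde f_+\|_{\rho-\delta}\le\frac{C\varepsilon}{\omega\delta},\qquad
\|\bar f_+-\bar f\|_{\rho-\delta}\le\frac{C\varepsilon^2}{\omega\delta}.
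\]
Initially $\rho=\rho_0$ and $\varepsilon\le C\sigma$. One step with $\delta=\rho_0/4$ reduces $\varepsilon$ to $C\sigma/\omega$. It is followed by $\lfloor\rho_0\omega/4C_1\rfloor$ steps with $\delta=C_1/\omega$, where $C_1$ is so large that each step halves $\varepsilon$. The displacements and the changes of $\bar f$ are bounded by geometric series. On $D_{\rho_0/2}$ the total displacement is at most $C\sigma/\omega$, and the final field satisfies
\begin{equation}\label{averaged}
\|\tilde f\|\le C\sigma e^{-c\omega},\qquad \|\bar f-N_{V_{\rm eff}}\|\le C\sigma^2/\omega .
\end{equation}

It remains to convert $\bar f$ exactly into a field $N_U$. Since its divergence is $-\gamma$, it can be written as $N_U+J\nabla h$, initially with $U=V_{\rm eff}$. With $h(0,0)=0$ and $\varepsilon=\|J\nabla h\|_\rho$ one has $\|h\|_\rho\le C\varepsilon$. Direct differentiation gives
\begin{align*}
[J\nabla\chi,N_U]&=-J\nabla\mathcal L\chi,\\
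\mathcal L\chi&\equiv P\chi_X-(U'+\gamma P)\chi_P+\gamma\chi .
\end{align*}
The linear problem is thus to solve
\begin{equation}\label{homol}
\mathcal L\chi=h-u(X)
\end{equation}
for $\chi$ and for a correction $u$ to the potential. For $\chi=\sum_j\chi_j(X)P^j$ and $h=\sum_jh_j(X)P^j$ it reads
\begin{align}
\chi_j'&=h_{j+1}+(j+2)U'\chi_{j+2}+j\gamma\chi_{j+1},\label{rec}\\
u&=h_0+U'\chi_1-\gamma\chi_0 ,\label{u}
\end{align}
with $j\ge0$. No division by $U'$ occurs, so equilibria cause no difficulty.

Suppose that $|U'|\le F$ on $\Omega_\rho$, and abbreviate $r=r_\rho$. Consider sequences of analytic functions on $\Omega_\rho$ with the norm
\[
\|\chi\|_*=\sup_{j,X}|\chi_j(X)|\,r(X)^j .
\]
Integrate Eq.~(\ref{rec}) along the segment from $0$ to $X$, with $\chi_j(0)=0$. On this segment $r$ decreases at the rate $\kappa$, so
\[
\int\frac{(j+2)|dX|}{r^{j+2}}\le\frac{2}{\kappa\,r(X)^j},\quad
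\int\frac{j\,|dX|}{r^{j+1}}\le\frac{1}{\kappa\,r(X)^j}.
\]
The integrated equation is therefore a contraction, with constant $(2F+M)/\kappa=1/2$. Cauchy's inequality $|h_j|\le\|h\|_\rho r^{-j}$ bounds its inhomogeneous term by $C\varepsilon$. Hence there is a solution with $\|\chi\|_*\le C\varepsilon$. Summing over $j$, one obtains
\[
\|u\|_\rho\le C\varepsilon,\quad \|\chi\|_{\rho-\delta}\le\frac{C\varepsilon}{\delta},\quad
\|J\nabla\chi\|_{\rho-2\delta}\le\frac{C\varepsilon}{\delta^2}.
\]

Now take $w=J\nabla\chi$ and $g_s=J\nabla(sh+(1-s)u)$. Differentiating $\varphi^{s*}(N_U+g_s)$ with respect to $s$ and using Eq.~(\ref{homol}) gives
\[
\varphi^{1*}(N_U+J\nabla h)=N_{U+u}+\int_0^1\varphi^{s*}[w,g_s]\,ds .
\]
The last term is the new $J\nabla h$. By Eq.~(\ref{lie}), its norm on $D_{\rho-3\delta}$ is at most $C\varepsilon^2/\delta^4$, provided that $\varepsilon\le c\delta^3$.

Iterate from $\rho=\rho_0/2$ with $\delta_n=2^{-n}\rho_0/24$, $n\ge0$. By Eq.~(\ref{averaged}), $\varepsilon_0\le C\sigma^2/\omega$ is small, and induction gives $\varepsilon_n\le32^{-n}\varepsilon_0$. Then $\sum_n\varepsilon_n/\delta_n^3\le C\varepsilon_0$. This keeps $|U'|\le F$ at every step and bounds the derivatives of the composed maps. The maps and the potentials consequently converge on $D_{\rho_0/4}$, with total changes at most $C\varepsilon_0$. The limit map preserves area and has a bounded derivative. It takes $\bar f$ to $N_U$, and $\tilde f$ to a field $\mathcal R$ obeying Eq.~(\ref{bounds}). The full map $\Psi$ is close to the identity, so by Cauchy's inequality it is one-to-one on $D_{\rho_0/8}$. This proves Theorem~1.

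The potential $U$ is not unique, since the integration constants in Eq.~(\ref{rec}) are free. For fixed $V_0$ and $V_1$ a convenient choice can be calculated as follows. Let $\mathcal L$ now refer to $V_0$, and let $\{g,\chi\}=g_X\chi_P-g_P\chi_X$. Equation~(\ref{field}) is $f=N_{V_0}+J\nabla g$, with
\[
g=-\omega^{-1}\mathcal LW_1+\omega^{-2}Q,\qquad Q=\tfrac12W_1'^2 .
\]
For $w=J\nabla\chi$ with $\chi=O(\omega^{-2})$, Eq.~(\ref{change}) replaces $g$ by
\[
g-\hat\chi+\{g-\tfrac12\hat\chi,\chi\}+O(\omega^{-5}),\quad
\hat\chi=\mathcal L\chi+\omega\chi_\tau .
\]
The oscillating terms through $\omega^{-4}$ are canceled by a polynomial $\chi$ in $\omega^{-1}$ with zero average. It starts with
\[
\chi=-\frac{\mathcal LW_2}{\omega^2}+\frac{1}{\omega^3}\Big(\mathcal L^2W_3+\int^\tau(Q-\overline Q)\Big)+\cdots,
\]
and leaves $\omega^{-2}\overline Q+h+O(\omega^{-5})$, where $h$ is $\frac12\overline{\{g,\chi\}}$ truncated at $\omega^{-4}$. Integration by parts in $\tau$ gives
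\begin{align*}
h={}&\frac{P}{\omega^3}\overline{W_1''W_2'}
+\frac{P^2}{2\omega^4}\overline{(2W_2''^2-W_2'W_2''')}\\
&+\frac{2\gamma P+V_0'}{2\omega^4}\overline{W_2'W_2''}
+\frac{1}{2\omega^4}\overline{(V_0''+V_1'')W_2'^2}.
\end{align*}
Equation~(\ref{rec}) is solved by $\chi_j=0$ for $j\ge2$ and
\begin{align*}
\chi_1&=\frac{1}{2\omega^4}\Big(3\int_0^X\overline{W_2''^2}\,dX-\overline{W_2'W_2''}\Big),\\
\chi_0&=\frac1{\omega^3}\int_0^X\overline{W_1''W_2'}\,dX+\frac{\gamma}{2\omega^4}\overline{W_2'^2}.
\end{align*}
After these two transformations the field differs from Newton's form by $O(\omega^{-5})$, so the iterations in the proof change the potential only at that order. Equation~(\ref{u}) then gives
\begin{align}
U={}&V_0+\frac{\overline{W_1'^2}}{2\omega^2}
-\frac{\gamma}{\omega^3}\int_0^X\overline{W_1''W_2'}\,dX\nonumber\\
&+\frac{1}{2\omega^4}\overline{(V_0''+V_1''-\gamma^2)W_2'^2}\nonumber\\
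&+\frac{3V_0'}{2\omega^4}\int_0^X\overline{W_2''^2}\,dX+O(\omega^{-5}).\label{explicit}
\end{align}
The first line reproduces the slow equation of Ref.~\cite{rgf05}. The last integral replaces the position-dependent mass of Ref.~\cite{rgf03}.

The example studied in Ref.~\cite{rgf05} is $V_0=0$ and
\begin{equation}\label{example}
V_1=a(x)\cos(\tau+\phi),\quad a(x)=Ae^{-\beta x^2}\sin kx .
\end{equation}
For it Eq.~(\ref{explicit}) reduces to
\[
U=\frac{a'^2}{4\omega^2}\Big(1-\frac{\gamma^2}{\omega^2}\Big)+O(\omega^{-5}).
\]
This potential has many wells, and the question is in which of them a given orbit ends.

The question will be answered in three cases. In each of them Eq.~(\ref{bounds}) gives a limiting potential $U_\infty$, with convergence also of the derivatives:
\begin{itemize}
\item[(a)] $V_0$ and $V_1$ are fixed, and $U\to U_\infty=V_0$;
\item[(b)] $V_0$ and $V_1/\omega$ are fixed, and $U\to U_\infty=V_{\rm eff}$;
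\item[(c)] $V_0=0$, $V_1$ is fixed, and $\omega^2U\to U_\infty=\frac12\overline{W_1'^2}$.
\end{itemize}
Assume that the critical points of $U_\infty$ in $[-L,L]$ are nondegenerate and differ from $\pm L$. Fix a bound $v$ on the initial $|P|$. The energy of Eq.~(\ref{slow}) cannot increase, so $R$ can be chosen such that $|P|\le R$ as long as $|X|\le L$. Let $\Theta(X,P,\tau)$ be the area-preserving map to $(x,\dot x)$ given by $\Psi$ and $\dot x=p-S'$. Constants may now depend also on $U_\infty$ and $v$.

\medskip
\noindent\textbf{Theorem 2.} \emph{There is $c'>0$ such that, for all sufficiently large $\omega$ and all}
\[
e^{-c'\omega}\le\gamma\le M,
\]
\emph{there is a set $\mathcal E$ of area at most $e^{-c'\omega}$ with the following property. Let $Z=(X,P)$ solve Eq.~(\ref{slow}), with $|X(0)|\le L$, $|P(0)|\le v$ and $Z(0)\notin\mathcal E$. Let $x(t)$ solve Eq.~(\ref{newton}) with initial data $\Theta(Z(0),0)$. Then}
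\begin{equation}\label{alltimes}
|(x(t),\dot x(t))-\Theta(Z(t),\omega t)|\le e^{-c'\omega}
\end{equation}
\emph{for as long as $X$ stays in $[-L,L]$. If it stays forever, $X(t)$ tends to a minimum of $U$, and $x(t)$ tends to an attracting orbit of period $2\pi/\omega$ that is determined by this minimum.}

\medskip
In particular, in any region of these initial conditions whose orbits stay in $[-L,L]$, the basins of the driven system and the images under $\Theta$ of the basins of Eq.~(\ref{slow}) differ by an area of at most $e^{-c'\omega}$.

Gronwall's inequality cannot give this result, since relaxation may take an exponentially long time. Instead, every estimate will be made polynomial in $\Lambda=e^{c'\omega}$. In case (c), first rescale $t\to t/\omega$, $P\to\omega P$, $\gamma\to\omega\gamma$ and $U\to\omega^2U$. This multiplies $\mathcal R$ by at most $\omega^2$, and undoing it reduces distances and areas. In all three cases $U$ is then close to $U_\infty$, and
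\[
\Lambda^{-1}\le\gamma\le\Lambda,\quad |P|\le C\Lambda,\quad |\mathcal R|,|D\mathcal R|\le\Lambda^{-\nu}.
\]
The exponent $\nu$ will be fixed below, independently of $c'$. The last inequality then follows from Eq.~(\ref{bounds}) and Cauchy's inequality, if $c'$ is small enough.

Write $N=N_U$, and let $K\ge1$ bound $U$ and its first three derivatives near $[-L,L]$. Define
\[
G=\tfrac12P^2+U+\theta PU',\qquad \theta=\frac{\gamma}{2K+\gamma^2}.
\]
Note that $\theta\ge c/\Lambda$ and $\theta^2K\le1/8$. Using $2\gamma|PU'|\le\gamma^2P^2+U'^2$, one finds along Eq.~(\ref{slow}) that
\begin{equation}\label{lyap}
\dot G\le-\tfrac12\gamma P^2-\tfrac12\theta U'^2\le-\tfrac14\theta|N|^2 .
\end{equation}

The set $\mathcal E$ will consist of the orbits that pass very close to a saddle. At a maximum $X_*$ of $U$, let $\lambda_+>0>\lambda_-$ be the roots of $\lambda^2+\gamma\lambda+U''(X_*)=0$. Introduce coordinates $y_\pm$ by
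\[
X-X_*=y_++y_-,\qquad P=\lambda_+y_++\lambda_-y_- .
\]
Let $n=\max|y_\pm|$, and let $B_\delta$ be the box $n\le\delta$ around any one of the saddles. The equations of motion are
\[
\dot y_\pm=\lambda_\pm y_\pm+O(n^2)/(\lambda_+-\lambda_-).
\]
Since $\lambda_+(\lambda_+-\lambda_-)\ge|U''(X_*)|$, the nonlinear term is at most $\lambda_+n/2$ in $B_\ell$, for a small constant $\ell$. Take $\ell$ so small that these boxes are disjoint, lie in $|X|<L$ and stay away from the minima. As $\lambda_-=-\gamma-\lambda_+$, inside $B_\ell$ one has
\begin{equation}\label{cones}
\begin{aligned}
\dot n/n&\le-\gamma-\lambda_+/2&&\text{if }|y_-|>|y_+|,\\
\dot n/n&\ge\lambda_+/2&&\text{if }|y_+|>|y_-|.
\end{aligned}
\end{equation}
Orbits can cross $|y_+|=|y_-|$ only from the first region to the second. During a visit to $B_\ell$, therefore, $n$ first decreases and then increases, and either phase may be absent.

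The box $B_\delta$ has area at most $C\Lambda\delta^2$, and the absolute flux of $N$ through its boundary is at most $C\Lambda^2\delta^2$. The backward flow multiplies areas by exactly $e^{\gamma t}$. Hence the initial points that reach a box $B_\delta$ by the time $t$ occupy an area of at most
\begin{equation}\label{area}
C\Lambda^3\delta^2e^{\gamma t}.
\end{equation}
Let $t(\delta)$ be the first time at which an orbit is in one of the boxes $B_\delta$. The claim is that, for some constant $\nu_0$, the set $\mathcal E$ of orbits with $t(\Lambda^{-\nu_0})<\infty$ has area at most $\Lambda^{-1}$. Orbits are followed only until they leave $|X|\le L$.

Suppose first that $\gamma^2\ell\ge2K$. An orbit enters $B_\ell$ through a side $|y_-|=\ell$, where $|P|\ge(|\lambda_-|-\lambda_+)\ell=\gamma\ell$. Whenever $|P|\ge\gamma\ell$, Eq.~(\ref{slow}) gives $d\ln|P|/dt\le-\gamma/2$. Following the orbit backward shows that any time of entry $t_0$ satisfies $e^{\gamma t_0}\le C\Lambda^2$. With Eq.~(\ref{cones}) this gives $e^{\gamma t(\delta)}\le C\Lambda^2/\delta$, also for orbits that start in $B_\ell$. The area (\ref{area}) is then at most $C\Lambda^5\delta$, and any $\nu_0\ge7$ suffices.

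Suppose next that $\gamma^2\ell<2K$. Then $\gamma$ is bounded, $\lambda_+\ge c$ and $\theta\ge c\gamma$. An orbit that reaches $B_\delta$ has avoided fixed neighborhoods of the minima, where its energy would have trapped it. Add a constant to $G$ so that $1\le G\le C(1+P^2)$. Outside these neighborhoods and the boxes $B_{\ell/2}$, Eq.~(\ref{lyap}) gives $d\ln G/dt\le-c\gamma$. The total time spent there is thus at most $C\gamma^{-1}\ln\Lambda$.

After leaving $B_{\ell/2}$, an orbit crosses the shell $\ell/2\le n\le\ell$, which lowers $G$ by at least $c\gamma$. Since $G\le C$ on the boxes, there are at most $C/\gamma$ visits to them. By Eq.~(\ref{cones}), each visit lasts at most $C\ln(1/\delta)$ before the time $t(\delta)$. Adding these times shows that, for a constant $q\ge1$ and all $\delta\le\Lambda^{-1}$,
\begin{equation}\label{crude}
e^{\gamma t(\delta)}\le(\Lambda/\delta)^q
\end{equation}
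whenever $t(\delta)$ is finite.

This bound alone is too weak for Eq.~(\ref{area}), because an orbit may be delayed at one saddle on its way to another. Let $m$ be the number of saddles, and define
\[
\delta_0=\Lambda^{-1},\qquad \delta_{j+1}=\Lambda^{-5}(\delta_j/\Lambda)^q .
\]
Within $B_{\delta_0}$ the function $G$ varies by at most $C\Lambda^{-2}$, which is less than the loss $c\gamma$ in the shell. So no box $B_{\delta_0}$ is visited twice. If $t(\delta_m)$ is finite, the $m+1$ times $t(\delta_0)\le\dots\le t(\delta_m)$ fall into at most $m$ visits. Two consecutive ones, $t(\delta_j)$ and $t(\delta_{j+1})$, must belong to the same visit. Between them $n$ decreases at a rate of at least $\gamma$, so Eq.~(\ref{crude}) gives
\[
e^{\gamma t(\delta_{j+1})}\le(\Lambda/\delta_j)^q/\delta_{j+1}.
\]
By Eq.~(\ref{area}), the orbits with this property occupy an area of at most $C\Lambda^{-2}$. Summing over $j$ proves the claim, because $\delta_m$ is a fixed power of $\Lambda^{-1}$.

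Now let $Z(0)\notin\mathcal E$ and put $\eta=\Lambda^{-\nu_0-5}$. Let $T$ be the first time at which $|N(Z)|\le\eta$ or the orbit leaves $|X|\le L$. Equation~(\ref{lyap}) gives $T\le C\Lambda^3\eta^{-2}$. If $T>0$, the linearized equation $\dot\zeta=DN(Z)\zeta$ can be solved on $[0,T]$ by quadratures, because $N(Z(t))$ is one of its solutions. Write
\[
\zeta=b_1N+b_2N^\perp/|N|^2,
\]
where $N^\perp$ is $N$ rotated by $\pi/2$. Then
\[
\dot b_2=-\gamma b_2,\qquad
\dot b_1=b_2\,\frac{N^\perp\cdot(DN+DN^{\rm T})N}{|N|^4}.
\]
Here $\eta\le|N|\le C\Lambda^2$ and $|DN|\le C\Lambda$. The forward propagator between any two times in $[0,T]$ is therefore bounded by $\Pi=C\Lambda^8\eta^{-4}$. Thus $\Pi T\le\Lambda^{\nu_1}$ for a constant $\nu_1>0$.

Let $z(t)$ solve Eq.~(\ref{normal}) with $z(0)=Z(0)$, and let $d(t)$ be the maximum of $|z-Z|$ on $[0,t]$. Variation of constants gives
\[
d(t)\le\Lambda^{\nu_1}\big(\Lambda^{-\nu}+Kd(t)^2\big),\qquad t\le T .
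\]
Choose $\nu=2\nu_1+4$. Since $d$ is continuous and $d(0)=0$, it follows that $d(T)\le2\Lambda^{\nu_1-\nu}\le\Lambda^{-3}$. In particular, $z$ stays in the domain of Eq.~(\ref{normal}).

If the orbit leaves at the time $T$, nothing more is needed. Otherwise $Z(T)$ is within $C\Lambda\eta$ of an equilibrium. This cannot be a saddle, since $Z(0)\notin\mathcal E$, so it is a minimum. Let $\zeta$ be the displacement from it, and let $G_2(\zeta)$ be the function $G$ of the linearized problem. It is a uniformly positive definite quadratic form, because $\theta^2K\le1/8$. Equation~(\ref{lyap}), applied to the linearized problem, gives for the full flow
\[
\dot G_2\le-c\Lambda^{-1}|\zeta|^2+C|\zeta|^3+C\Lambda^{-\nu}|\zeta| .
\]
The ellipse $G_2\le\Lambda^{-4}$ is therefore forward invariant, with or without $\mathcal R$. It contains $z(T)$ and $Z(T)$, and its diameter is at most $C\Lambda^{-2}$. Since $\Theta$ has a bounded derivative, Eq.~(\ref{alltimes}) follows for all times.

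Finally, the difference $\Delta$ of two solutions of the same equation inside the ellipse obeys
\[
\dot G_2(\Delta)\le(-c\Lambda^{-1}+C\Lambda^{-2})|\Delta|^2 .
\]
The map over one period is thus a contraction of the ellipse. Its fixed point gives the attracting periodic orbit, and without $\mathcal R$ it is the minimum itself. This completes the proof of Theorem~2.

The example (\ref{example}) belongs to case (c), with $U_\infty=a'^2/4$. The function $a$ lies in the Laguerre--P\'olya class. This class is closed under differentiation, and the logarithmic derivative of a member with zeros has a strictly negative derivative between its poles~\cite{levin}. Since $a$ has simple zeros, so do $a'$ and $a''$. All critical points of $U_\infty$ are therefore nondegenerate.

For fixed $\gamma>0$ the orbits of this example are also confined. In the original units $Y=X+P/\gamma$ obeys $\dot Y=-U'(X)/\gamma=O(\omega^{-2})$, and $X-Y=O(\omega^{-2})$ after a time of order $\ln\omega$. From then on $Y$ cannot move outward across a point where the force $-U_\infty'$ is directed inward. Such points exist arbitrarily far out on both sides. For any bounded set of initial conditions one can thus choose $L$ so that no orbit leaves. Theorem~2 then proves, for large $\omega$, the agreement of the basins that was observed in Ref.~\cite{rgf05}. When the friction and the velocities are $O(\omega^{-1})$, rescaling the time turns the example into case (b) with frequency $\omega^2$, and the errors improve to $e^{-c'\omega^2}$.

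Two examples show the limits of Theorem~1. The first concerns the size of the remainder. Take $V_0'=(1-x^2)(2x-\gamma)$ with $0\le\gamma<2$, so that $x=\tanh t$ connects the saddles at $x=\pm1$. Add the drive $V_1=-Ax\cos\tau$. To first order in $A$, the gap between the two separatrices is proportional to the Melnikov integral~\cite{gh}
\[
A\,{\rm Re}\int_{-\infty}^\infty\frac{e^{i\tau+\mu t}}{\cosh^2t}\,dt
=A\,{\rm Re}\,\frac{\pi\mu\,e^{i\tau}}{\sin(\pi\mu/2)},
\]
where $\mu=\gamma+i\omega$. It changes sign with the phase $\tau$, and its amplitude is of order $A\omega e^{-\pi\omega/2}$. For Eq.~(\ref{normal}), on the other hand, the gap equals a constant up to $O(\sup|\mathcal R|)$. Letting $A\to0$ shows that the factor $e^{-c\omega}$ in Eq.~(\ref{bounds}) cannot be replaced by one that decays faster than every exponential, even at positive friction.

The second example concerns the dimension. For a rotating saddle in the plane, write $\xi=x_1+ix_2$ and
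\[
\ddot\xi+\gamma\dot\xi=-\xi^*e^{i\omega t},\qquad\gamma>0 .
\]
Combinations of $e^{\lambda t}$ and $e^{(\lambda^*+i\omega)t}$ solve this equation if $E(\lambda)E(\lambda-i\omega)=1$, where $E(\lambda)=\lambda^2+\gamma\lambda$. The Floquet exponent near zero satisfies
\[
E(\lambda)=-\omega^{-2}+i\gamma\omega^{-3}+O(\omega^{-4}).
\]
For Newton's equation with a potential, $-E(\lambda)$ is an eigenvalue of the Hessian and is real. An exponentially small remainder shifts the exponents only by an exponentially small amount. The reduction is therefore impossible in two dimensions, already at the order $\omega^{-3}$. This is related to the magnetic-like effective force of Cox and Levi~\cite{cox}.

In summary, a rapidly driven particle on a line behaves, up to exponentially small terms, as a particle with the same mass and friction in a static potential $U$, whose first orders are given by Eq.~(\ref{explicit}). Outside a set of exponentially small area, this static problem determines the whole trajectory in a bounded region and the well in which it ends. The best values of $c$ and $c'$ and the threshold frequency have not been determined here, and no statement is made about the basins when the friction is below $e^{-c'\omega}$.

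\begin{thebibliography}{99}
\bibitem{svm} J. A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).
\bibitem{neishtadt84} A. I. Neishtadt, J. Appl. Math. Mech. \textbf{48}, 133 (1984).
\bibitem{neishtadt17} A. Neishtadt, Nonlinearity \textbf{30}, 2871 (2017), arXiv:1705.04347; A. Neishtadt and A. Okunev, arXiv:2108.08540.
\bibitem{kapitza} P. L. Kapitza, Zh. Eksp. Teor. Fiz. \textbf{21}, 588 (1951).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Mechanics} (Pergamon, Oxford, 1976), Sec.~30.
\bibitem{rgf03} S. Rahav, I. Gilary, and S. Fishman, Phys. Rev. A \textbf{68}, 013820 (2003), arXiv:nlin/0301033.
\bibitem{besharat} A. Besharat and A. A. Penin, \emph{Nonlinear dynamics of rapidly driven systems}, arXiv:2605.28996.
\bibitem{rgf05} S. Rahav, E. Geva, and S. Fishman, \emph{Time-independent approximations for periodically driven systems with friction}, arXiv:nlin/0408030.
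\bibitem{higashikawa} S. Higashikawa, H. Fujita, and M. Sato, \emph{Floquet engineering of classical systems}, arXiv:1810.01103.
\bibitem{takens} F. Takens, Publ. Math. IH\'ES \textbf{43}, 47 (1974).
\bibitem{grosse} C. Grosse-Knetter, \emph{Effective Lagrangians with higher order derivatives}, arXiv:hep-ph/9306321.
\bibitem{nascimento} F. J. S. Nascimento, \emph{Analytic conjugation between planar differential systems and potential systems}, arXiv:2404.02036.
\bibitem{treschev} D. Treschev, \emph{Isonormal potentials in one degree of freedom}, arXiv:2608.24624.
\bibitem{nirenberg} L. Nirenberg, J. Differential Geom. \textbf{6}, 561 (1972); W. Walter, Amer. Math. Monthly \textbf{92}, 115 (1985).
\bibitem{levin} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions} (American Mathematical Society, Providence, 1980), Chap.~VIII.
\bibitem{gh} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983), Sec.~4.5.
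\bibitem{cox} G. Cox and M. Levi, \emph{The ponderomotive Lorentz force}, arXiv:1707.04970.
\end{thebibliography}

\end{document}
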